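\documentclass{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wrd}[1]{\mathsf{#1}}

\begin{document}

\title[Heun-to-hypergeometric reductions from plane graphs]
{Heun-to-hypergeometric reductions\\ from plane graphs of weight four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidunas and Filipuk found that there are $61$ parametric pull-back
transformations from hypergeometric to Heun equations, apart from the cases
of cyclic or dihedral monodromy. The transformations have degree at most
$12$, they use $48$ Belyi coverings ($50$ if complex conjugates are
distinguished), and $28$ of them are composite. This article gives an
elementary proof of the whole classification, without computer algebra.
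A rearrangement of the Hurwitz formula shows that the coverings correspond
to plane graphs with at most four vertices, once certain vertices of degree
two are erased. Six trivalent graphs yield $33$ of the transformations by
collapsing small faces, and the other $28$ come from graphs that can be
written down directly. Existence, uniqueness and non-existence of coverings
are all settled by this one enumeration.
\end{abstract}

\maketitle

\section{Context and overview}\label{sec:intro}

A second-order Fuchsian equation on $\PP^1$ with three singular points can
be normalized to the Gauss hypergeometric equation
\begin{equation}\label{eq:gauss}
z(1-z)\,y''+\bigl(C-(A+B+1)z\bigr)\,y'-AB\,y=0,
\end{equation}
and one with four singular points to the Heun equation
\begin{equation}\label{eq:heun}
Y''+\Bigl(\frac{c}{x}+\frac{d}{x-1}+\frac{a+b-c-d+1}{x-t}\Bigr)Y'
+\frac{ab\,x-q}{x(x-1)(x-t)}\,Y=0.
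\end{equation}
Sometimes the second is a \emph{pull-back} of the first, meaning that it is
obtained by a substitution
\begin{equation}\label{eq:pull}
Y(x)=\theta(x)\,y(\varphi(x)),
\end{equation}
with a rational function $\varphi$ and a product $\theta$ of powers of
rational functions. For instance, if \eqref{eq:gauss} has exponent
differences $\alpha,\beta,\gamma$ at $z=0,1,\infty$, then $z=x^2$ leads to
an equation with exponent differences $2\alpha,\beta,\beta,2\gamma$ at
$x=0,1,-1,\infty$. This transformation has three free parameters. Coverings
$\varphi$ of higher degree work only if some of $\alpha,\beta,\gamma$ are
reciprocals of integers.

The transformations that retain a free parameter were classified by Vidunas
and Filipuk \cite{VF}, after Maier \cite{Maier} had treated the case
$\theta=1$. The resulting identities between special functions are in
\cite{VF2}. The proof in \cite{VF} lists $89$ candidate branching patterns
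and finds the coverings for each by solving polynomial equations with
computer algebra. It is complemented by non-existence and uniqueness
arguments that draw on the Schwarz list, Klein's theorem, isogenies of
elliptic curves and the classification of hypergeometric transformations.
Enumerating \emph{dessins d'enfant} is mentioned there as an alternative,
and set aside because completeness would be hard to guarantee.

The purpose of this article is to show that the dessins can be enumerated
in a few paragraphs. Each vertex is given a non-negative weight, and the
pull-back is a Heun equation exactly when the weights add up to $4$. The
graphs of weight $4$ are then constructed directly. No candidate patterns
are tested and no polynomial equations are solved. Beyond the definition of
local exponents, the proof uses the Hurwitz formula and the correspondence
between Belyi maps and dessins.

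Several ingredients have appeared before. The six trivalent graphs of
Figure~\ref{fig:six} belong to Beauville's elliptic surfaces
\cite{Beauville}; see also \cite{SB,LP}. Bogomolov, Petrov and Tschinkel
\cite{BPT} describe subgroups of the modular group by trivalent graphs
whose ends carry marks or loops. L\"onne and Penegini \cite{LP} count such
subgroups by a substitution that reduces them to torsion-free ones. Our
exchange of leaves for loops in \S\ref{sub:23} is this device, which we
extend to vertices of degree two. Van Hoeij and Kunwar \cite{HK} prove
completeness of the analogous tables for five singular points by a computer
enumeration of dessins, pruned by a weighted count. They remark that the
tables for four points are small enough for manual enumeration. The terms
``regular'' and ``exceptional'' follow \cite{HV}. The classification itself,
the labels $H_1,\dots,H_{48}$ and the rational functions are those of
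\cite{VF}, up to changes of coordinate; the first $38$ functions go back to
Herfurtner \cite{Herfurtner}. What we contribute is the proof.

Section~\ref{sec:local} derives the weight condition.
Section~\ref{sec:main} states the theorem and enumerates the
transformations. Section~\ref{sec:cov} counts the coverings, verifies
formulas for them and determines the composite ones.
Section~\ref{sec:unique} treats the two conjugate pairs and the patterns
that have no covering.

\section{Pull-backs and local exponents}\label{sec:local}

Call a point \emph{regular} for a Fuchsian equation if it is
non-logarithmic and has exponent difference $\pm1$, and \emph{exceptional}
otherwise. The regular points are those that a prefactor $\theta$ can make
ordinary. Thus an equation with exactly three or four exceptional points
takes the form \eqref{eq:gauss} or \eqref{eq:heun}, respectively, after a
M\"obius transformation and a choice of prefactor. As in \cite{VF}, a
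Heun equation is understood to have four exceptional points.

Put $\Delta=\{0,1,\infty\}$. Throughout, $E$ is a hypergeometric equation
such that
\begin{enumerate}
\item[(i)] all three points of $\Delta$ are exceptional;
\item[(ii)] at most one exponent difference equals $\pm1/2$;
\item[(iii)] some exponent difference is not $\pm1/e$ for any integer
$e\ge2$.
\end{enumerate}
If (i) fails, the projective monodromy group is cyclic. If (ii) fails, it
is generated by two involutions, hence dihedral. Condition (iii) holds for
a generic member of any family with a varying exponent difference. So
(i)--(iii) cover all the cases of the classification. Permuting $\Delta$,
we assume that (iii) holds at $z=\infty$.

Let $\varphi$ have degree $D$, and let $e_p$ be its branching order at $p$.
Substituting $\varphi$ into a local basis of solutions multiplies the
exponent difference at $\varphi(p)$ by $e_p$, and neither creates nor
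removes a logarithm. The prefactor shifts both exponents equally. Therefore,
for the pulled-back equation:
\begin{itemize}
\item if $\varphi(p)\notin\Delta$, then $p$ is regular exactly when $e_p=1$;
\item if $\varphi(p)\in\Delta$, then $p$ is regular exactly when $e_p\ge2$
and the exponent difference of $E$ at $\varphi(p)$ is $\pm1/e_p$.
\end{itemize}
In particular, all poles of $\varphi$ are exceptional. Give each point $p$
above $0$ or $1$ the \emph{weight}
\[
e_p-2\quad\text{if $p$ is regular},\qquad\quad
e_p\quad\text{if $p$ is exceptional},
\]
and let $W$ be the sum of these weights.

\begin{proposition}\label{prop:weight}
Every pull-back of $E$ has at least three exceptional points. It has
exactly four if and only if $\varphi$ is unbranched outside $\Delta$ and
$W=4$.
\end{proposition}

\begin{proof}
Suppose that $r$ regular and $s$ exceptional points lie above $\Delta$, and
let $\delta$ be the sum of $e_p-1$ over all other points. The Hurwitz
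formula reads $2D-2=3D-r-s+\delta$. Hence
\begin{equation}\label{eq:W}
W=2D-2r=2(s-2-\delta).
\end{equation}
Weights are non-negative, and vanish only at regular points of order $2$.
So $W=0$ would contradict (ii), and we get $s\ge3+\delta$. If $\delta>0$,
then $s\ge4$, and a branching point not above $\Delta$ is a fifth
exceptional point. If $\delta=0$, the number of exceptional points is
$s=2+W/2$.
\end{proof}

A covering unbranched outside $\Delta$ is a \emph{Belyi covering}. We use
the following standard form of the Riemann existence theorem
\cite[Chapters 1--2]{LZ}. The map $\varphi\mapsto\varphi^{-1}([0,1])$ is a
bijection from Belyi coverings $\PP^1\to\PP^1$, up to M\"obius
transformations of $x$, to connected bicolored graphs on the sphere with at
least one edge, up to homeomorphisms preserving orientation and colors.
These graphs are the \emph{dessins}. Points of order $e$ above $0$ and $1$
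are black and white vertices of degree $e$. Poles of order $e$ are faces of
degree $e$, that is, faces with $e$ corners at black vertices. Complex
conjugation of $\varphi$ reflects the dessin.

\section{Main result: Classification by weight}\label{sec:main}

Let $k$ be the common order of the regular points above $z=1$, and $\ell$
that of the regular points above $z=0$. The value $\infty$ signifies that
the fiber has no regular point. Interchanging $0$ and $1$ if necessary, we
have
\[
2\le k\le\ell\le\infty,\qquad (k,\ell)\ne(2,2).
\]
We call $(k,\ell)$ the \emph{type}. A finite $k$ or $\ell$ fixes the
corresponding exponent difference of $E$ to be $1/k$ or $1/\ell$, up to
sign. The remaining one, two or three exponent differences are the free
parameters.

Conversely, take such a pair $(k,\ell)$ and a dessin. Declare the white
vertices of degree $k$ and the black vertices of degree $\ell$ regular, and
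the other vertices exceptional. Suppose that each finite value among
$k,\ell$ is attained and that $W=4$. For generic values of the free
parameters, $E$ satisfies (i)--(iii) and the declared regular vertices are
exactly the regular points above $\Delta$. By
Proposition~\ref{prop:weight}, the pull-back is a Heun equation.

So a \emph{parametric transformation} amounts to a type together with a
dessin of that type and of weight $4$. Two transformations are
\emph{equivalent} if they differ by a M\"obius transformation of $x$ and a
permutation of $\Delta$ that respects the orders $\ell,k,\infty$ assigned
to $0,1,\infty$. The \emph{branching pattern} consists of the three
partitions of $D$ given by the orders above $0,1,\infty$. We write $[e]_n$
for $n$ regular points of order $e$. The four unbracketed orders, each
multiplied by the exponent difference of $E$ below it, are the exponent
differences of the Heun equation. Let $\omega=\exp(2\pi i/3)$.

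\begin{theorem}[Vidunas--Filipuk]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Up to equivalence and complex conjugation there are exactly $61$
parametric transformations from hypergeometric to Heun equations, of
maximal degree $12$. They are the rows of Tables~\ref{tab:23}
and~\ref{tab:rest}. The rows $H_{21}$ and $H_{44}$ each represent two
inequivalent conjugate transformations, and every other row represents one.
\item[(b)] Up to M\"obius transformations of $x$ and $z$ and complex
conjugation, they use exactly $48$ coverings. These are Belyi coverings,
given by the formulas of \S\ref{sub:formulas}.
\item[(c)] Exactly $28$ of the $61$ transformations are compositions of
transformations of smaller degree between hypergeometric and Heun
equations.
\item[(d)] The coverings $H_{21}$ and $H_{44}$ have the fields of moduli
$\QQ(\omega)$ and $\QQ(i)$, and the others are defined over $\QQ$. If
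conjugates are distinguished, there are $50$ coverings.
\end{enumerate}
\end{theorem}

This section proves (a). Let $n_0,n_1$ be the numbers of regular black and
white vertices. Let $m_0,m_1$ be the sums of the degrees of the exceptional
black and white vertices. Then
\begin{equation}\label{eq:four}
(\ell-2)\,n_0+(k-2)\,n_1+m_0+m_1=4,\qquad D=\ell n_0+m_0=kn_1+m_1,
\end{equation}
where a term with infinite $k$ or $\ell$ is omitted.

When $k=2$ we erase the regular white vertices, joining the two edges at
each. The resulting \emph{reduced graph} may have loops and multiple edges.
It determines the dessin: put a white vertex back on every edge with two
black ends. The condition $n_1\ge1$ says that there is such an edge.

If $k=2$ and $\ell<\infty$, then $m_0+m_1\le3$, with equality only for
$\ell=3$ and $n_0=1$. In that case a black vertex of degree $3$ is regular,
and a white vertex of degree $3$ would give $m_0=0$, $D=3$, $n_1=0$.
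Consequently:
\begin{equation}\label{eq:exc}
\begin{minipage}{0.82\textwidth}
\emph{If $k=2$ and $\ell<\infty$, every exceptional vertex is a leaf of
either color or a black vertex of degree $2$.}
\end{minipage}
\end{equation}

\subsection{Step 1: The type $(2,3)$}\label{sub:23}

A face of degree $1$ is a \emph{monogon}, and a face of degree $2$ is a
\emph{digon}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,thick]
\begin{scope}
\fill (0,0) circle (1.6pt);
\foreach \t in {90,210,330}
 {\draw (0,0)--(\t:.42); \draw (\t:.6) circle (.18);
  \fill (\t:.42) circle (1.6pt);}
\node at (0,-.95) {$G_1$: $9,1,1,1$};
\end{scope}
\begin{scope}[xshift=3.4cm]
\draw (0,0) circle (.3);
\foreach \t in {0,180}
 {\draw (\t:.3)--(\t:.62); \draw (\t:.8) circle (.18);
  \fill (\t:.3) circle (1.6pt); \fill (\t:.62) circle (1.6pt);}
\node at (0,-.95) {$G_2$: $8,2,1,1$};
\end{scope}
\begin{scope}[xshift=6.6cm]
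\draw (0,0) circle (.5); \draw (0,.5)--(0,-.5);
\draw (.5,0)--(.82,0); \draw (1,0) circle (.18);
\fill (0,.5) circle (1.6pt) (0,-.5) circle (1.6pt)
      (.5,0) circle (1.6pt) (.82,0) circle (1.6pt);
\node at (.25,-.95) {$G_3$: $6,3,2,1$};
\end{scope}
\begin{scope}[xshift=-.25cm,yshift=-2.2cm]
\draw (0,0) circle (.55); \draw (-.55,0)--(-.18,0);
\draw (0,0) circle (.18);
\draw (.55,0)--(.87,0); \draw (1.05,0) circle (.18);
\fill (-.55,0) circle (1.6pt) (-.18,0) circle (1.6pt)
      (.55,0) circle (1.6pt) (.87,0) circle (1.6pt);
\node at (.25,-.95) {$G_4$: $5,5,1,1$};
\end{scope}
\begin{scope}[xshift=3.4cm,yshift=-2.2cm]
\draw (-.5,.45)--(.5,.45) (-.5,-.45)--(.5,-.45);
\foreach \t in {-.5,.5}
 {\draw (\t,0) ellipse (.2 and .45);
  \fill (\t,.45) circle (1.6pt) (\t,-.45) circle (1.6pt);}
\node at (0,-.95) {$G_5$: $4,4,2,2$};
\end{scope}
\begin{scope}[xshift=6.85cm,yshift=-2.2cm]
\draw (90:.7)--(210:.7)--(330:.7)--cycle; \fill (0,0) circle (1.6pt);
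\foreach \t in {90,210,330}
 {\draw (0,0)--(\t:.7); \fill (\t:.7) circle (1.6pt);}
\node at (0,-.95) {$G_6$: $3,3,3,3$};
\end{scope}
\end{tikzpicture}
\caption{The trivalent graphs with four vertices, and their face degrees.}
\label{fig:six}
\end{figure}

\begin{lemma}\label{lem:six}
Up to orientation-preserving homeomorphism, the connected trivalent graphs
with four vertices on the sphere are $G_1,\dots,G_6$ of
Figure~\ref{fig:six}.
\end{lemma}

\begin{proof}
Call a vertex with a loop a \emph{tip}. By connectedness, its loop bounds a
monogon and its third edge leads to a vertex without a loop. So there are
at most three tips.

Three tips are all attached to the fourth vertex, giving $G_1$.

Suppose there are two tips. If the other two vertices are joined by $m$
edges, each of them carries $3-m$ tips, so $m=2$. The double edge is a
circle, and a half-turn fixing its two vertices exchanges its sides. The
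tips lie on the same side ($G_2$) or on opposite sides ($G_4$).

Suppose there is one tip. Remove it with its stem and erase the resulting
vertex of degree $2$. This leaves a trivalent graph with two vertices. It
cannot have two loops, since one of them would be a second tip. So it is a
triple edge, whose rotations permute the six sides of its edges
transitively. This gives $G_3$.

Suppose there is no tip. If there is no multiple edge, the graph is the
tetrahedron $G_6$. Otherwise two vertices are doubly joined. The other two
then receive just two edges from them, so they are doubly joined too. Each
double edge has the other pair on one side, so it bounds a digon. This
gives $G_5$.
\end{proof}

Take a reduced graph of type $(2,3)$. Draw a small circle around each
exceptional vertex and erase its interior. A vertex of degree $e$ is thereby
replaced with a face bounded by $e$ trivalent vertices. By \eqref{eq:four},
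the new graph has $n_0+m_0+m_1=4$ vertices, so it is one of
$G_1,\dots,G_6$. In view of \eqref{eq:exc}, the reduced graph is recovered
from it by collapsing some monogons to black or white leaves and some
digons to black vertices of degree $2$.

Conversely, the monogons and digons of each $G_j$ are pairwise disjoint, so
they can be collapsed independently, and the result always has weight $4$.
Only the conditions $n_0,n_1\ge1$ remain. The first forbids collapsing all
three small faces of $G_2$, or both digons of $G_5$. The second forbids
only the star with three white leaves, which comes from $G_1$.

Record each monogon as $\wrd o$, $\wrd b$ or $\wrd w$, according as it is
kept, becomes a black leaf, or becomes a white leaf. A prime indicates a
collapsed digon. The rotations of $G_1$ permute its tips cyclically. A
half-turn exchanges the two tips of $G_2$, those of $G_4$, and the two
digons of $G_5$. Hence:
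\begin{itemize}
\item $G_1$ gives the $10$ cyclic words of length $3$ other than
$\wrd{www}$. Two of them, $\wrd{obw}$ and $\wrd{owb}$, are distinct mirror
images and share a row. This makes $9$ rows.
\item $G_2$ and $G_4$ give $6$ unordered pairs each, and $G_2'$ gives the
$3$ pairs containing $\wrd o$.
\item $G_3$ and $G_3'$ give $3$ rows each, and $G_5$, $G_5'$, $G_6$ give
one each.
\end{itemize}
These are the $33$ rows of Table~\ref{tab:23}. The face degrees are read
from Figure~\ref{fig:six}. A letter $\wrd b$ lowers the degree of the
surrounding face by $1$, and a letter $\wrd w$ lowers it by $2$. Collapsing
a digon lowers the degree by $1$ on each of its two sides.

\begin{table}[tp]
\centering\small
$\begin{array}{llrllll}
\hline
\multicolumn{2}{l}{\text{Graph}}&D&\text{Above }0&\text{Above }1&
\text{Above }\infty&\text{Covering}\\ \hline
G_1&\wrd{ooo}&12&[3]_4&[2]_6&9+1+1+1&H_1\\
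&\wrd{oob}&10&[3]_3+1&[2]_5&8+1+1&H_7\\
&\wrd{oow}&9&[3]_3&[2]_4+1&7+1+1&H_{11}\\
&\wrd{obb}&8&[3]_2+1+1&[2]_4&7+1&H_{18}\\
&\wrd{obw},\ \wrd{owb}&7&[3]_2+1&[2]_3+1&6+1&H_{21}\\
&\wrd{oww}&6&[3]_2&[2]_2+1+1&5+1&H_{26}\\
&\wrd{bbb}&6&[3]_1+1+1+1&[2]_3&6&H_{38}\\
&\wrd{bbw}&5&[3]_1+1+1&[2]_2+1&5&H_{37}\\
&\wrd{bww}&4&[3]_1+1&[2]_1+1+1&4&H_{36}\\ \hline
G_2&\wrd{oo}&12&[3]_4&[2]_6&8+2+1+1&H_2\\
&\wrd{ob}&10&[3]_3+1&[2]_5&7+2+1&H_8\\
&\wrd{ow}&9&[3]_3&[2]_4+1&6+2+1&H_{12}\\
&\wrd{bb}&8&[3]_2+1+1&[2]_4&6+2&H_{19}\\
&\wrd{bw}&7&[3]_2+1&[2]_3+1&5+2&H_{22}\\
&\wrd{ww}&6&[3]_2&[2]_2+1+1&4+2&H_{27}\\
G_2'&\wrd{oo}&8&[3]_2+2&[2]_4&6+1+1&H_{15}\\
&\wrd{ob}&6&[3]_1+2+1&[2]_3&5+1&H_{24}\\
&\wrd{ow}&5&[3]_1+2&[2]_2+1&4+1&H_{29}\\ \hline
G_3&\wrd{o}&12&[3]_4&[2]_6&6+3+2+1&H_3\\
&\wrd{b}&10&[3]_3+1&[2]_5&5+3+2&H_{10}\\
&\wrd{w}&9&[3]_3&[2]_4+1&4+3+2&H_{14}\\
G_3'&\wrd{o}&8&[3]_2+2&[2]_4&5+2+1&H_{16}\\
&\wrd{b}&6&[3]_1+2+1&[2]_3&4+2&H_{25}\\
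&\wrd{w}&5&[3]_1+2&[2]_2+1&3+2&H_{30}\\ \hline
G_4&\wrd{oo}&12&[3]_4&[2]_6&5+5+1+1&H_4\\
&\wrd{ob}&10&[3]_3+1&[2]_5&5+4+1&H_9\\
&\wrd{ow}&9&[3]_3&[2]_4+1&5+3+1&H_{13}\\
&\wrd{bb}&8&[3]_2+1+1&[2]_4&4+4&H_{20}\\
&\wrd{bw}&7&[3]_2+1&[2]_3+1&4+3&H_{23}\\
&\wrd{ww}&6&[3]_2&[2]_2+1+1&3+3&H_{28}\\ \hline
G_5&&12&[3]_4&[2]_6&4+4+2+2&H_5\\
G_5'&&8&[3]_2+2&[2]_4&3+3+2&H_{17}\\ \hline
G_6&&12&[3]_4&[2]_6&3+3+3+3&H_6\\ \hline
\end{array}$
\medskip
\caption{The $33$ transformations of type $(2,3)$.}
\label{tab:23}
\end{table}

\subsection{Step 2: The types $(2,\ell)$ with $4\le\ell<\infty$}

By \eqref{eq:four}, either $\ell=4$ and the reduced graph consists of two
regular vertices, or $n_0=1$ and $m_0+m_1=6-\ell$.

Two vertices of degree $4$ are joined by four edges or by two. In the
latter case each has a loop bounding a monogon, and the loops lie on the
same side or on opposite sides of the double edge. This gives $3$ rows.

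Let $n_0=1$. An exceptional vertex of degree $2$ requires $\ell=4$, and it
subdivides one loop of a figure eight. This gives $1$ row. Otherwise the
graph is a single vertex carrying loops and $6-\ell$ leaves. Read around
this vertex, writing $\wrd b$ or $\wrd w$ for a leaf and a repeated digit
for the two ends of a loop. Loops cannot cross. With $X,Y\in\{\wrd b,\wrd
w\}$, the possible cyclic words are therefore
\[
\ell=4:\ \ \wrd{11}XY,\ \wrd1X\wrd1Y;\qquad
\ell=5:\ \ X\wrd{1122},\ X\wrd{1221};\qquad
\ell=6:\ \ \wrd{112233},\ \wrd{112332}.
\]
The order of $X,Y$ is immaterial in $\wrd1X\wrd1Y$, while $\wrd{11bw}$ and
$\wrd{11wb}$ are distinct mirror images and share a row. This gives
$6+4+2$ rows. Step 2 thus contributes $16$ rows to Table~\ref{tab:rest}.

\subsection{Step 3: The types with $3\le k\le\ell<\infty$}

Here we work with the dessin itself. By \eqref{eq:W} we have
$D=n_0+n_1+2$, and also $D\ge3\max(n_0,n_1)$. So either $n_0=n_1=2$, $D=6$,
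or $n_0=n_1=1$, $D=4$.

In the first case $k=\ell=3$, and the dessin is a bipartite trivalent graph
with four vertices. By Lemma~\ref{lem:six} it is $G_5$, whose two colorings
differ by a half-turn.

In the second case $k,\ell\in\{3,4\}$, and a regular vertex of degree $3$
is accompanied by one leaf of its own color. For the type $(4,4)$ we get
four parallel edges. For $(3,4)$ we get three parallel edges and a white
leaf; the three positions of the leaf differ by rotations. For $(3,3)$ we
get a double edge with a leaf at each end, on the same side or on opposite
sides. Step 3 contributes $5$ rows.

\subsection{Step 4: Two or three free parameters}

Now $\ell=\infty$. If $k=\infty$ too, then $W=2D$, so $D=2$ and $\varphi$
is the quadratic covering. Otherwise \eqref{eq:four} becomes
$(k-1)n_1+m_1=2$. The exchange of $z=0$ and $z=\infty$ is an equivalence,
so we may assume that there are at least as many black vertices as faces.
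As there are four exceptional points, this means at least two black
vertices in each of the three cases below.
\begin{itemize}
\item $(k,n_1,m_1)=(2,2,0)$. The reduced graph has two edges. It is a path,
a double edge, or a loop with a pendant edge.
\item $(k,n_1,m_1)=(2,1,1)$. The reduced graph is an edge between two black
vertices, with a white leaf attached.
\item $(k,n_1,m_1)=(3,1,0)$. The only white vertex has degree $3$, and it
has three or two black neighbors.
\end{itemize}
Each of these graphs has just one embedding in the sphere. Step 4
contributes $7$ rows.

\begin{table}[tp]
\centering\footnotesize\setlength{\arraycolsep}{3.5pt}
$\begin{array}{llrllll}
\hline
\text{Type}&\text{Graph}&D&\text{Above }0&\text{Above }1&
\text{Above }\infty&\text{Covering}\\ \hline
(2,4)&\text{four parallel edges}&8&[4]_2&[2]_4&2+2+2+2&H_{41}\\
&\text{loops on one side}&8&[4]_2&[2]_4&4+2+1+1&H_{40}\\
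&\text{loops on opposite sides}&8&[4]_2&[2]_4&3+3+1+1&H_{20}\\
&\text{subdivided figure eight}&6&[4]_1+2&[2]_3&3+2+1&H_{25}\\
&\wrd{11bb}&6&[4]_1+1+1&[2]_3&5+1&H_{42}\\
&\wrd{11bw},\ \wrd{11wb}&5&[4]_1+1&[2]_2+1&4+1&H_{44}\\
&\wrd{11ww}&4&[4]_1&[2]_1+1+1&3+1&H_{36}\\
&\wrd{1b1b}&6&[4]_1+1+1&[2]_3&3+3&H_{43}\\
&\wrd{1b1w}&5&[4]_1+1&[2]_2+1&3+2&H_{29}\\
&\wrd{1w1w}&4&[4]_1&[2]_1+1+1&2+2&H_{35}\\
(2,5)&\wrd{b1122}&6&[5]_1+1&[2]_3&4+1+1&H_{42}\\
&\wrd{b1221}&6&[5]_1+1&[2]_3&3+2+1&H_{24}\\
&\wrd{w1122}&5&[5]_1&[2]_2+1&3+1+1&H_{37}\\
&\wrd{w1221}&5&[5]_1&[2]_2+1&2+2+1&H_{45}\\
(2,6)&\wrd{112233}&6&[6]_1&[2]_3&3+1+1+1&H_{38}\\
&\wrd{112332}&6&[6]_1&[2]_3&2+2+1+1&H_{39}\\ \hline
(3,3)&G_5&6&[3]_2&[3]_2&2+2+1+1&H_{28}\\
&\text{leaves on one side}&4&[3]_1+1&[3]_1+1&3+1&H_{46}\\
&\text{leaves on opposite sides}&4&[3]_1+1&[3]_1+1&2+2&H_{47}\\
(3,4)&\text{triple edge and leaf}&4&[4]_1&[3]_1+1&2+1+1&H_{36}\\
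(4,4)&\text{four parallel edges}&4&[4]_1&[4]_1&1+1+1+1&H_{48}\\ \hline
(2,\infty)&\text{path}&4&2+1+1&[2]_2&4&H_{35}\\
&\text{double edge}&4&2+2&[2]_2&2+2&H_{31}\\
&\text{loop and pendant edge}&4&3+1&[2]_2&3+1&H_{47}\\
&\text{edge and white leaf}&3&2+1&[2]_1+1&3&H_{34}\\
(3,\infty)&\text{three black neighbors}&3&1+1+1&[3]_1&3&H_{33}\\
&\text{two black neighbors}&3&2+1&[3]_1&2+1&H_{34}\\
(\infty,\infty)&z=x^2&2&2&1+1&2&H_{32}\\ \hline
\end{array}$
\medskip
\caption{The $28$ transformations of the other types.}
\label{tab:rest}
\end{table}

Altogether there are $33+16+5+7=61$ rows. Different rows of one type have
different branching patterns, even up to the permutations of $\Delta$
allowed for that type, so they are inequivalent. The two mirror pairs have
the types $(2,3)$ and $(2,4)$, which allow no non-trivial permutation, so
each pair consists of two inequivalent transformations. This proves
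Theorem~\ref{thm:main}(a).

\section{The Belyi coverings}\label{sec:cov}

\subsection{Counting the coverings}

\begin{lemma}\label{lem:rigid}
Suppose that a Belyi covering has the branching pattern of some row of
Table~\ref{tab:23} or~\ref{tab:rest}, up to the order of the fibers. Then
it agrees with a covering of that row up to M\"obius transformations of
$x$ and $z$.
\end{lemma}

\begin{proof}
Permute $\Delta$ so that the patterns agree. The weight depends only on the
pattern and the type, so the covering defines a transformation of the same
type as the row. By Theorem~\ref{thm:main}(a) it occurs in the tables, and
no other row of that type has its pattern.
\end{proof}

Two rows carry the same label $H_j$ exactly when their patterns agree up to
brackets and the order of the fibers. By Lemma~\ref{lem:rigid}, the labels
therefore correspond to the coverings, up to conjugation. The label
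$H_{36}$ occurs three times, the labels with
\[
j=20,\ 24,\ 25,\ 28,\ 29,\ 34,\ 35,\ 37,\ 38,\ 42,\ 47
\]
occur twice, and the others occur once. So there are $61-2-11=48$
coverings.

\subsection{Explicit formulas}\label{sub:formulas}

By Lemma~\ref{lem:rigid}, it is enough to exhibit one function with each
pattern. Table~\ref{tab:id} does this for $25$ coverings, by polynomial
identities that are checked by expansion. In each line, $\varphi$ is the
first term divided by the right-hand side, and these two polynomials are
coprime. The three fibers are the zeros of the three terms, with $x=\infty$
counted as a zero of the right-hand side of order $D$ minus its degree. The
factorizations display at most $D+2$ points, and the Hurwitz formula
requires at least $D+2$. So the displayed zeros are distinct, $\varphi$ is
a Belyi covering, and its pattern is the one visible in the exponents.

\begin{table}[tp]
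\centering\footnotesize\renewcommand{\arraystretch}{1.2}
$\begin{array}{ll}
\hline
H_7&(2x^5+2x^4+8x^3+16x^2+7x+19)^2-4(x+2)(x^3+3x+2)^3\\
&\qquad=27(3x^2-2x+11)\\
H_8&4(x+4)(x^3-6x-2)^3-(2x^5+4x^4-22x^3-34x^2+31x+68)^2\\
&\qquad=27(3x+4)^2(4x-11)\\
H_9&(64x^5+1040x^4+3925x^3+100x^2+3200x-512)^2\\
&\qquad{}-(8x-1)(8x^3+87x^2+96x-64)^3=2^3\,3^{12}\,x^4(x+10)\\
H_{10}&(729x^5-1215x^4-1350x^3-350x^2-675x-243)^2\\
&\qquad{}-(x-3)(81x^3-9x^2-53x-27)^3=2^{14}\cdot3\,x^3(9x+5)^2\\
H_{11}&4(x^3+4x^2+10x+6)^3-x(2x^4+12x^3+42x^2+70x+63)^2\\
&\qquad=27(4x^2+13x+32)\\
H_{13}&(5x-1)(25x^4+340x^3+1086x^2+100x+625)^2\\
&\qquad{}-25(5x^3+45x^2+39x-25)^3=2^{14}\,3^3\,x^3(3x+25)\\
H_{16}&(2x^4+24x^3+78x^2+56x+27)^2-4x^2(x^2+8x+10)^3=27(2x+1)^2(4x+27)\\
H_{18}&(x^2+13x+49)(x^2+5x+1)^3-(x^4+14x^3+63x^2+70x-7)^2=1728x\\
H_{21}&4(x-1)\bigl((1+2\omega)x^2-3x-\omega\bigr)^3\\
&\qquad{}+3(1+2\omega)\,x\bigl(2x^3+(2+6\omega)x^2-(6+4\omega)x+2-\omega\bigr)^2
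=4-(1+3\omega)x\\
H_{22}&x(2x^2-35x+140)^3-(2x-27)(2x^3-39x^2+222x-250)^2=108(14x-125)^2\\
H_{23}&(x-1)(64x^3+1376x^2+486x+19683)^2-(x+27)(16x^2+80x-243)^3\\
&\qquad=2^2\,3^3\,7^7\,x^3\\
H_{24}&(x^3+6x^2-3x-32)^2-x^2(x-3)(x+5)^3=64(3x+16)\\
H_{26}&(x^2+10x+5)^3-(x^2+22x+125)(x^2+4x-1)^2=1728x\\
H_{29}&4x^2(x+5)^3-(x-1)(2x^2+16x+27)^2=27(5x+27)\\
H_{30}&x^2(9x-5)^3-(x-1)(27x^2-9x+2)^2=4(5x-1)^2\\
H_{32}&(x+1)^2-(x-1)^2=4x\\
H_{33}&x^3-(x^3-1)=1\\
H_{34}&(x+3)^3-x(x-9)^2=27(x-1)^2\\
H_{36}&(x+1)^2(3x^2-2x+1)-x^3(3x+4)=1\\
H_{37}&(x^2+11x+64)(x+3)^3-x(x^2+10x+45)^2=1728\\
H_{42}&(x^3-5x^2+15x+5)^2-(x-1)^4(x^2-6x+25)=256x\\
H_{44}&x(x-1-2i)^4-(x-1)\bigl(x^2+(2+8i)x+1\bigr)^2=\bigl((1+2i)x-1\bigr)^4\\
H_{45}&x(x^2-5x+5)^2-(x-4)(x^2-3x+1)^2=4\\
H_{46}&x^3(x+2)-(x-1)(x+1)^3=2x+1\\
H_{47}&(1-x)(9x-1)^3+(27x^2-18x-1)^2=64x\\ \hline
\end{array}$
\medskip
\caption{The $25$ indecomposable coverings.}
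\label{tab:id}
\end{table}

The other $23$ coverings are compositions. Take the functions $H_{32}$,
$H_{34}$, $H_{47}$ of Table~\ref{tab:id}:
\[
T=\frac{(x+1)^2}{4x},\qquad J=\frac{(x+3)^3}{27(x-1)^2},\qquad
K=\frac{(1-x)(9x-1)^3}{64x}.
\]
Let $g$ be a Belyi covering of degree $d$ with pattern
$(P_0;P_1;P_\infty)$. Since branching orders multiply under composition,
the patterns of $T\circ g$, $J\circ g$, $K\circ g$ are, respectively,
\[
(2^d;\ 2P_1;\ P_0\cup P_\infty),\quad
(3^d;\ 2^d\cup P_0;\ 2P_1\cup P_\infty),\quad
(3^d\cup P_1;\ 2^{2d};\ P_0\cup3P_\infty).
\]
Here $e^n$ means $n$ parts equal to $e$, and $eP$ means $P$ with all parts
multiplied by $e$. These rules give the $20$ coverings of
Table~\ref{tab:comp}.

\begin{table}[tp]
\centering\small
$\begin{array}{lllll}
\hline
g&\text{Pattern of }g&T\circ g&J\circ g&K\circ g\\ \hline
x^2&(2;\ 1+1;\ 2)&H_{31}&&H_{19}\\
1-x^2&(1+1;\ 2;\ 2)&H_{35}&H_{27}&H_{15}\\
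T&(2;\ 2;\ 1+1)&&H_{43}&H_{17}\\
1-x^3&(1+1+1;\ 3;\ 3)&H_{38}&&H_1\\
1/(1-x^3)&(3;\ 3;\ 1+1+1)&&&H_6\\
J&(3;\ 2+1;\ 2+1)&H_{25}&&\\
1-J&(2+1;\ 3;\ 2+1)&H_{39}&H_{12}&\\
1/J&(2+1;\ 2+1;\ 3)&&H_{14}&\\
x^4&(4;\ 1+1+1+1;\ 4)&H_{41}&&\\
2x^2-x^4&(2+1+1;\ 2+2;\ 4)&H_{40}&&\\
T(x^2)&(2+2;\ 2+2;\ 2+2)&&H_5&\\
T(1-x^2)&(2+2;\ 4;\ 2+1+1)&&H_2&\\
K&(3+1;\ 2+2;\ 3+1)&H_{20}&&\\
1-K&(2+2;\ 3+1;\ 3+1)&&H_3&\\ \hline
\end{array}$
\medskip
\caption{Twenty composite coverings.}
\label{tab:comp}
\end{table}

The last three are
\[
H_{48}=(x^2)^2,\qquad
H_{28}=\Bigl(\frac{x^2+6x-3}{x^2-6x-3}\Bigr)^{3},\qquad
H_4=H_{26}\Bigl(x-\frac1x-11\Bigr).
\]
The pattern of $H_{28}$ follows from
$(x^2+6x-3)^3-(x^2-6x-3)^3=36x(x^2+3)^2$. For $H_4$, the inner function
branches exactly above the roots $-11\pm2i$ of $x^2+22x+125$, which are
the two simple points of $H_{26}$ above $z=1$. This completes the proof of
Theorem~\ref{thm:main}(b).

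\subsection{Composite transformations}

A composite transformation has a composite covering. The converse also
holds.

\begin{lemma}\label{lem:middle}
Suppose that $\varphi=\psi\circ\chi$ pulls $E$ back to a Heun equation.
Then the pull-back $E'$ of $E$ along $\psi$ has three or four exceptional
points.
\end{lemma}

\begin{proof}
There are at least three, by Proposition~\ref{prop:weight}. Let $P$ be a
pole of $\psi$, and let $Q_1,\dots,Q_m$ be the other exceptional points of
$E'$. Put $d=\deg\chi$, and let $\rho$ be the sum of $e-1$ over the
branching orders $e$ of $\chi$ above the $Q_j$. By the Hurwitz formula,
$\rho\le2d-2$ and at least $d-(2d-2-\rho)$ points lie above $P$. These are
poles of $\varphi$, hence exceptional. Since $e\le2(e-1)$ for $e\ge2$, at
least $md-2\rho$ unbranched points lie above the $Q_j$, and they are
exceptional too. Therefore
\[
4\ge(m-1)d+2-\rho\ge(m-3)d+4,
\]
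and $m\le3$.
\end{proof}

It remains to see that no covering of Table~\ref{tab:id} can be written as
$\psi\circ\chi$ with both degrees at least $2$. Eleven of them have prime
degree. A prime branching order of $\psi\circ\chi$ is a branching order of
$\psi$ or of $\chi$, so it is at most $D/2$. This disposes of
\[
H_8,\ H_{11},\ H_{13},\ H_{16},\ H_{18},\ H_{24},\ H_{26},\ H_{36},\
H_{42},\ H_{46},\ H_{47}.
\]
The remaining coverings $H_7,H_9,H_{10}$ have degree $10$, so one factor
would be quadratic. If $\deg\psi=2$, then two of the three fibers contain
only even orders, which Table~\ref{tab:23} shows to be false. If
$\deg\chi=2$, its deck involution must fix the unique simple point of the
fiber $3+3+3+1$. But its fixed points have even order.

Thus exactly $23$ coverings are composite. Five of them, namely $H_{20}$,
$H_{25}$, $H_{28}$, $H_{35}$, $H_{38}$, occur in two rows, and the others
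occur in one. By Lemma~\ref{lem:middle} there are exactly $28$ composite
transformations. This is Theorem~\ref{thm:main}(c).

\section{Existence and uniqueness of coverings}\label{sec:unique}

\subsection{The two conjugate pairs}

All formulas of \S\ref{sub:formulas} have rational coefficients, except
that $H_{21}$ is defined over $\QQ(\omega)$ and $H_{44}$ over $\QQ(i)$. By
Steps 1 and 2, neither of these two agrees with its conjugate up to a
M\"obius transformation of $x$. Permuting $\Delta$ does not change this.
Indeed, the three partitions of $H_{21}$ are different. For $H_{44}$, the
only non-trivial permutation preserving the pattern is $z\mapsto1/z$ in the
coordinates of Table~\ref{tab:id}. It returns the same covering, because
\[
\varphi(x)=\frac{x(x-1-2i)^4}{((1+2i)x-1)^4}
\qquad\text{satisfies}\qquad \varphi(1/x)=1/\varphi(x).
\]
So there are $50$ coverings in all. The fields of moduli of $H_{21}$ and
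$H_{44}$ are contained in $\QQ(\omega)$ and $\QQ(i)$ and are not real, so
they equal these fields. This proves (d), and completes the proof of
Theorem~\ref{thm:main}.

\subsection{Patterns without a covering}

Consider a branching pattern with $D+2$ parts that has weight $4$ for some
type. By Theorem~\ref{thm:main}(a), it is realized by a covering only if it
appears under that type in Table~\ref{tab:23} or~\ref{tab:rest}, up to the
allowed permutations. So the $27$ unrealizable patterns of \cite{VF} need
no separate treatment. For example, there is no covering with the pattern
$([3]_4;\,[2]_6;\,7+3+1+1)$, because no graph in Figure~\ref{fig:six} has
these face degrees.

The article \cite{VF} also compares its list with other classifications. In
particular, following \cite{MR}, it identifies $H_1,\dots,H_{38}$ with
$j$-invariants of Herfurtner's elliptic surfaces \cite{Herfurtner}. These
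comparisons are independent of the proof above, and we refer to \cite{VF}
for them.

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, \emph{Les familles stables de courbes
elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres},
C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{294} (1982), 657--660.

\bibitem{BPT} F.~Bogomolov, T.~Petrov and Yu.~Tschinkel, \emph{Rationality
of moduli of elliptic fibrations with fixed monodromy},
arXiv:math/0205124.

\bibitem{Herfurtner} S.~Herfurtner, \emph{Elliptic surfaces with four
singular fibres}, Math. Ann. \textbf{291} (1991), 319--342.

\bibitem{HK} M.~van Hoeij and V.~J. Kunwar, \emph{Classifying
(almost)-Belyi maps with five exceptional points}, arXiv:1604.08158.

\bibitem{HV} M.~van Hoeij and R.~Vidunas, \emph{Belyi functions for
hyperbolic hypergeometric-to-Heun transformations}, arXiv:1212.3803.

\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on surfaces and
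their applications}, Encyclopaedia Math. Sci. \textbf{141}, Springer, 2004.

\bibitem{LP} M.~L\"onne and M.~Penegini, \emph{On elliptic K3 surfaces and
dessins d'enfants}, arXiv:2312.13916.

\bibitem{Maier} R.~S. Maier, \emph{On reducing the Heun equation to the
hypergeometric equation}, J. Differential Equations \textbf{213} (2005),
171--203.

\bibitem{MR} H.~Movasati and S.~Reiter, \emph{Heun equations coming from
geometry}, Bull. Braz. Math. Soc. \textbf{43} (2012), 423--442.

\bibitem{SB} A.~Sebbar and K.~Besrour, \emph{Modular groups and planar
maps}, arXiv:1910.03050.

\bibitem{VF} R.~Vidunas and G.~Filipuk, \emph{A classification of coverings
yielding Heun-to-hypergeometric reductions}, Osaka J. Math. \textbf{51}
(2014), 867--903; arXiv:1204.2730.

\bibitem{VF2} R.~Vidunas and G.~Filipuk, \emph{Parametric transformations
between the Heun and Gauss hypergeometric functions}, arXiv:0910.3087.

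\end{thebibliography}

\end{document}
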